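\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\sg}{\sigma}
\newcommand{\lm}{\lambda}

\begin{document}

\title{A short proof of the $n$ linear embedding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sg_1,\ldots,\sg_n$ be locally finite Borel measures on $\R^d$,
let $K$ be a nonnegative function on the dyadic cubes, and let
$1<p_i<\infty$. Tanaka characterized the inequality
$$
\sum_{Q}K(Q)\prod_{i=1}^n\left|\int_Q f_i\,d\sg_i\right|
\le C\prod_{i=1}^n\|f_i\|_{L^{p_i}(d\sg_i)}
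$$
by a Sawyer type checking condition when $\sum_i1/p_i\ge1$, and by
iterated Wolff potentials when $\sum_i1/p_i<1$. We derive both
characterizations from a single recursion, which removes one of the
measures and is proved by summation by parts. No stopping cubes are used.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
This note gives a short proof of the $n$ linear embedding theorem of
Tanaka \cite{Ta3}. The setting is as follows. Write $\cD$ for the set of
dyadic cubes $2^{-k}(m+[0,1)^d)$, $k\in\Z$, $m\in\Z^d$. Fix a map
$K:\cD\to[0,\infty)$, exponents $1<p_1,\ldots,p_n<\infty$, and positive
Borel measures $\sg_1,\ldots,\sg_n$ on $\R^d$. The measures are finite on
cubes, as is implicit in \cite{Ta3}. We put $p'=p/(p-1)$, we agree that
$0/0=0\cdot\infty=0$, and we allow equality in $Q'\subset Q$. The problem
is to decide when
\begin{equation}\label{1.1}
\sum_{Q\in\cD}K(Q)\prod_{i=1}^n\left|\int_Q f_i\,d\sg_i\right|
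\le c_1\prod_{i=1}^n\|f_i\|_{L^{p_i}(d\sg_i)}
\quad\text{for all }f_i\in L^{p_i}(d\sg_i).
\end{equation}

We recall the two bilinear results, neither of which is used below. The
first involves a checking condition of the kind introduced by Sawyer
\cite{Sa}.

\begin{proposition}[\cite{NaTrVo,LaSaUr}]\label{prp1.1}
If $n=2$ and $\frac1{p_1}+\frac1{p_2}\ge1$, the least $c_1$ in
\eqref{1.1} is comparable to
$$
\max_{\{i,j\}=\{1,2\}}\ \sup_{Q\in\cD}\ \sg_i(Q)^{-1/p_i}
\Big\|\sum_{Q'\subset Q}K(Q')\sg_i(Q')1_{Q'}\Big\|_{L^{p_j'}(d\sg_j)}.
$$
\end{proposition}

Nazarov, Treil and Volberg \cite{NaTrVo} obtained the case $p_1=p_2=2$
with a Bellman function, and Lacey, Sawyer and Uriarte-Tuero \cite{LaSaUr}
settled the general case. Short proofs by stopping cubes were found by
Treil \cite{Tr} and Hyt\"onen \cite{Hy}. For the remaining exponents,
Tanaka, following work of Cascante, Ortega and Verbitsky \cite{CaOrVe2},
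showed that discrete Wolff potentials give the answer.

\begin{proposition}[\cite{Ta1}]\label{prp1.2}
If $n=2$ and $\frac1r:=1-\frac1{p_1}-\frac1{p_2}>0$, the least $c_1$ in
\eqref{1.1} is comparable to the maximum over $\{i,j\}=\{1,2\}$ of
$\|\mathcal W_j^{1/p_j'}\|_{L^r(d\sg_i)}$, where
$$
\mathcal W_j:=\sum_{Q\in\cD}K(Q)\sg_j(Q)
\Big(\frac1{\sg_j(Q)}\sum_{Q'\subset Q}K(Q')\sg_1(Q')\sg_2(Q')\Big)^{p_j'-1}1_Q.
$$
\end{proposition}

The two theorems that we prove are Theorems 1.3 and 1.4 of \cite{Ta3}.

\begin{theorem}\label{thm1.3}
Suppose that $\sum_{i=1}^n\frac1{p_i}\ge1$. Then {\rm(a)} and {\rm(b)}
below are equivalent, and the least constants $c_1$ and $c_2$ are
comparable.
\begin{itemize}
\item[(a)] Inequality \eqref{1.1} holds with $c_1<\infty$.
\item[(b)] There is $c_2<\infty$ such that, for every $j$, every
$Q\in\cD$ and all $f_i\in L^{p_i}(d\sg_i)$,
$$
\sum_{Q'\subset Q}K(Q')\sg_j(Q')\prod_{i\ne j}\left|\int_{Q'}f_i\,d\sg_i\right|
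\le c_2\,\sg_j(Q)^{1/p_j}\prod_{i\ne j}\|f_i\|_{L^{p_i}(d\sg_i)}.
$$
\end{itemize}
\end{theorem}

Now suppose that $\frac1r:=1-\sum_{i=1}^n\frac1{p_i}>0$. Given a
permutation $\phi\in S_n$, define
$$
\frac1{r^\phi_j}:=1-\sum_{i=1}^j\frac1{p_{\phi(i)}},\qquad j=0,\ldots,n,
$$
so that $1=r^\phi_0<r^\phi_1<\cdots<r^\phi_n=r$. Starting from
$K^\phi_0:=K$, put, for $j=1,\ldots,n-1$,
$$
K^\phi_j(Q):=K^\phi_{j-1}(Q)\sg_{\phi(j)}(Q)
\Big(\frac1{\sg_{\phi(j)}(Q)}\sum_{Q'\subset Q}K^\phi_{j-1}(Q')
\prod_{i=j}^n\sg_{\phi(i)}(Q')\Big)^{r^\phi_j/r^\phi_{j-1}-1}.
$$

\begin{theorem}\label{thm1.4}
Suppose that $\sum_{i=1}^n\frac1{p_i}<1$. Then {\rm(a)} and {\rm(b)}
below are equivalent, and the least constants $c_1$ and $c_2$ are
comparable.
\begin{itemize}
\item[(a)] Inequality \eqref{1.1} holds with $c_1<\infty$.
\item[(b)] There is $c_2<\infty$ such that, for every $\phi\in S_n$,
$$
W_\phi:=\Big\|\Big(\sum_{Q\in\cD}K^\phi_{n-1}(Q)1_Q\Big)^{1/r^\phi_{n-1}}
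\Big\|_{L^r(d\sg_{\phi(n)})}\le c_2.
$$
\end{itemize}
\end{theorem}

For $n=3$ these results are due to Tanaka \cite{Ta2} and to H\"anninen,
Hyt\"onen and Li \cite{HaHyLi}, respectively. The proof in \cite{Ta3}
builds $n$ families of principal cubes and sums over their relative
positions, with a separate argument for each theorem. It also quotes a norm
equivalence of Cascante, Ortega and Verbitsky
\cite[Proposition 2.2]{CaOrVe1}. We replace this machinery by the
elementary inequality \eqref{3.3}. It bounds a form in $n$ functions by
forms in $n-1$ functions, and both theorems follow by induction. Apart from
basic facts about $L^p$ norms, we quote only the dyadic maximal inequality.

Several of our ingredients are known. Section \ref{sec2} is a streamlined
version of the necessity argument in \cite{Ta3}, and \eqref{2.6} is one of
the inequalities of \cite[Proposition 2.2]{CaOrVe1}, reproved here.
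H\"anninen and Verbitsky \cite[\S2.3 and \S3]{HaVe} replace averages by
monotone families and write these as telescoping sums; they use this to
reduce the inequality of Proposition \ref{prp1.2} to two maximal
inequalities. Summation by parts and the product rule on a tree are
standard tools; see for instance \cite[\S4.1]{MoPsVoZo}. The idea of
sorting the cubes by a pointwise comparison, and normalizing afterwards,
appears in \cite{NaTrVo,Tr}, and Treil attributes it to Nazarov. What we
have not found in earlier work is the sorting rule \eqref{3.5}, the
resulting inequality \eqref{3.3}, and the deduction of both theorems from
it.

All constants $C$, and all constants of comparability, depend only on $n$
and the exponents.

\section{Proof of the necessity}\label{sec2}
From now on $c_1$ and $c_2$ denote the least constants. In Theorem
\ref{thm1.3}, the choice $f_j=1_Q$ in \eqref{1.1} gives $c_2\le c_1$.
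Before treating Theorem \ref{thm1.4} we make two reductions, which remain
in force in Section \ref{sec3}.

First, call a cube $Q$ null if $\sg_i(Q)=0$ for some $i$. The values of $K$
on null cubes affect neither $c_1$ nor $c_2$. Also, if $K$ is an increasing
limit of maps, then $K^\phi_j$, $c_1$ and $c_2$ are the increasing limits
of their counterparts, by monotone convergence. So we may assume that $K$
vanishes outside a finite family $\cQ$ of cubes, none of them null. Sums
over cubes run over $\cQ$ unless otherwise indicated, and all functions are
nonnegative and Borel. For $a:\cQ\to[0,\infty)$ we write
$$
\widehat a(Q):=\sum_{Q'\subset Q}a(Q').
$$

Second, we replace averages by the infima
$$
[f]_Q:=\inf_{x\in Q}f(x).
$$
Their advantage is that $[f^s]_Q=[f]_Q^s$ for $s>0$, and that
$[f]_{Q'}\ge[f]_Q$ for $Q'\subset Q$. If $\sg$ is one of the $\sg_i$, put
$\fint_Qf\,d\sg:=\sg(Q)^{-1}\int_Qf\,d\sg$ and
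$M^\sg f:=\max_{Q\in\cQ}1_Q\fint_Qf\,d\sg$. Then, for $Q\in\cQ$ and
$1<q<\infty$,
\begin{equation}\label{2.1}
[f]_Q\le\fint_Qf\,d\sg\le[M^\sg f]_Q,
\qquad
\|M^\sg f\|_{L^q(d\sg)}\le q'\|f\|_{L^q(d\sg)}.
\end{equation}
The last estimate is Doob's dyadic maximal inequality (see
\cite[\S4]{Tr}).

Let $I\subset\{1,\ldots,n\}$ be nonempty, let $\bq=(q_i)_{i\in I}$ with
$0<q_i<\infty$, and let $\lm:\cQ\to[0,\infty)$. Define $N(\lm,\bq)$ as the
least $N$ such that
$$
\sum_Q\lm(Q)\prod_{i\in I}[f_i]_Q
\le N\prod_{i\in I}\|f_i\|_{L^{q_i}(d\sg_i)}
\quad\text{for all }f_i\in L^{q_i}(d\sg_i).
$$
For $k\in I$, define $T_k(\lm,\bq)$ in the same way, but with $f_k$
restricted to the functions $1_R$, $R\in\cQ$. These constants are finite,
because $\cQ$ is finite and has no null cubes. For
$\lm_0(Q):=K(Q)\prod_{i=1}^n\sg_i(Q)$ and $\bp:=(p_1,\ldots,p_n)$,
\eqref{2.1} gives
\begin{equation}\label{2.2}
N(\lm_0,\bp)\le c_1\le p_1'\cdots p_n'\,N(\lm_0,\bp).
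\end{equation}

If $j\in I$ and $q_j>1$, \emph{removing the index $j$} means passing from
$(\lm,\bq)$ to
\begin{equation}\label{2.3}
\lm^{(j)}(Q):=\lm(Q)\Big(\frac{\widehat\lm(Q)}{\sg_j(Q)}\Big)^{q_j'-1},
\qquad
\bq^{(j)}:=\Big(\frac{q_i}{q_j'}\Big)_{i\in I\setminus\{j\}}.
\end{equation}
The new exponents are chosen so that
\begin{equation}\label{2.4}
\|f_i^{q_j'}\|_{L^{q_i/q_j'}(d\sg_i)}=\|f_i\|_{L^{q_i}(d\sg_i)}^{q_j'}.
\end{equation}
We begin with the case of one function.

\begin{lemma}\label{lem2.1}
Let $\sg$ be one of the $\sg_i$, let $1<q<\infty$ and
$a:\cQ\to[0,\infty)$. Let $A$ be the least constant in
$\sum_Qa(Q)[f]_Q\le A\|f\|_{L^q(d\sg)}$, and put
$h:=\sum_Qa(Q)1_Q/\sg(Q)$. Then
\begin{gather}
A\le\|h\|_{L^{q'}(d\sg)}\le q'A,\label{2.5}\\
\sum_Qa(Q)\Big(\frac{\widehat a(Q)}{\sg(Q)}\Big)^{q'-1}\le CA^{q'}.\label{2.6}
\end{gather}
\end{lemma}

\begin{proof}
We have $\int hf\,d\sg=\sum_Qa(Q)\fint_Qf\,d\sg$, so \eqref{2.1} and
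duality give \eqref{2.5}. Next,
$\widehat a(Q)/\sg(Q)\le\fint_Qh\,d\sg\le[M^\sg h]_Q$. Taking
$f=(M^\sg h)^{q'-1}$ in the definition of $A$, we bound the sum in
\eqref{2.6} by $A\|M^\sg h\|_{L^{q'}(d\sg)}^{q'-1}\le A(qq'A)^{q'-1}$.
\end{proof}

\begin{lemma}\label{lem2.2}
If $j,k\in I$ are distinct and $q_j>1$, then
$$
N(\lm^{(j)},\bq^{(j)})^{1/q_j'}\le CN(\lm,\bq),
\qquad
T_k(\lm^{(j)},\bq^{(j)})^{1/q_j'}\le CT_k(\lm,\bq).
$$
\end{lemma}

\begin{proof}
Fix $f_i$, $i\ne j$, and put $G(Q):=\prod_{i\ne j}[f_i]_Q$. Apply Lemma
\ref{lem2.1} with $a=\lm G$, $\sg=\sg_j$ and $q=q_j$; then
$A\le N(\lm,\bq)\prod_{i\ne j}\|f_i\|_{L^{q_i}(d\sg_i)}$. Since
$G(Q')\ge G(Q)$ for $Q'\subset Q$, we have $\widehat a\ge\widehat\lm G$.
Hence \eqref{2.6} gives
$$
\sum_Q\lm^{(j)}(Q)\prod_{i\ne j}[f_i^{q_j'}]_Q
=\sum_Qa(Q)\Big(\frac{\widehat\lm(Q)G(Q)}{\sg_j(Q)}\Big)^{q_j'-1}
\le CA^{q_j'}.
$$
In view of \eqref{2.4}, this is the first assertion. If $f_k=1_R$, then
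$f_k^{q_j'}=1_R$, and the bound for $A$ holds with $T_k$ in place of $N$.
This gives the second.
\end{proof}

Now let $\sum_i1/p_i<1$ and $\phi\in S_n$. For $j=0,\ldots,n-1$, put
$$
\lm^\phi_j(Q):=K^\phi_j(Q)\prod_{i>j}\sg_{\phi(i)}(Q),\qquad
\bp^\phi_j:=\big(p_{\phi(i)}/r^\phi_j\big)_{i>j},\qquad
B^\phi_j:=N(\lm^\phi_j,\bp^\phi_j)^{1/r^\phi_j},
$$
the index set being $\{\phi(j+1),\ldots,\phi(n)\}$. Thus
$B^\phi_0=N(\lm_0,\bp)$. All the exponents in $\bp^\phi_j$ exceed $1$, and
$(p_{\phi(j)}/r^\phi_{j-1})'=r^\phi_j/r^\phi_{j-1}$ for $1\le j\le n$.
Comparing \eqref{2.3} with the definition of $K^\phi_j$, we see that
\begin{equation}\label{2.7}
\text{removing $\phi(j)$ from $(\lm^\phi_{j-1},\bp^\phi_{j-1})$ produces
$(\lm^\phi_j,\bp^\phi_j)$,}\quad 1\le j\le n-1.
\end{equation}
So $B^\phi_j\le CB^\phi_{j-1}$ by Lemma \ref{lem2.2}. At the last stage
only $\phi(n)$ remains, and \eqref{2.5} applies with
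$h=\sum_QK^\phi_{n-1}(Q)1_Q$ and $q'=r/r^\phi_{n-1}$. It gives
\begin{equation}\label{2.8}
B^\phi_{n-1}\le W_\phi\le CB^\phi_{n-1}.
\end{equation}
Therefore $W_\phi\le CB^\phi_0\le Cc_1$ by \eqref{2.2}, which is (b) of
Theorem \ref{thm1.4}.

\section{Proof of the sufficiency}\label{sec3}
The converse implications rest on summation by parts. Let $\cG\subset\cQ$.
For $R\in\cG$, let $R^+$ be the smallest cube of $\cG$ that strictly
contains $R$. For $F:\cG\to[0,\infty)$, put
$$
\Delta F(R):=F(R)-F(R^+),
$$
where $F(R^+):=0$ if there is no such cube. The cubes of $\cG$ containing a
given cube form a chain, so $F(Q)=\sum_{R\in\cG,\,R\supset Q}\Delta F(R)$
for $Q\in\cG$. If $\Delta F\ge0$ and $a:\cQ\to[0,\infty)$, changing the
order of summation gives
\begin{equation}\label{3.1}
\sum_{Q\in\cG}a(Q)F(Q)\le\sum_{R\in\cG}\widehat a(R)\Delta F(R).
\end{equation}
If $F(Q)=[f]_Q$, then $\Delta F\ge0$, and telescoping along the cubes that
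contain a given point gives
\begin{equation}\label{3.2}
\sum_{R\in\cG}\Delta F(R)1_R\le f.
\end{equation}

\begin{lemma}\label{lem3.1}
Let $m:=\#I\ge2$, and let $q_i>1$ for all $i\in I$. Then, for
$f_i\in L^{q_i}(d\sg_i)$,
\begin{equation}\label{3.3}
\sum_Q\lm(Q)\prod_{i\in I}[f_i]_Q
\le\sum_{j\in I}\int f_j^{q_j}\,d\sg_j
+\sum_{j\in I}\sum_Q\lm^{(j)}(Q)\prod_{i\ne j}[f_i^{q_j'}]_Q.
\end{equation}
Consequently,
\begin{equation}\label{3.4}
N(\lm,\bq)\le2m\max_{j\in I}N(\lm^{(j)},\bq^{(j)})^{1/q_j'}.
\end{equation}
\end{lemma}

\begin{proof}
Put $F_i(Q):=[f_i]_Q$, $P:=\prod_{i\in I}F_i$ and
$G_j:=\prod_{i\ne j}F_i$. Let $\cG$ consist of the cubes $Q\in\cQ$ such
that
\begin{equation}\label{3.5}
\widehat\lm(Q)G_j(Q)\le\sg_j(Q)F_j(Q)^{q_j-1}
\quad\text{for every }j\in I.
\end{equation}

If $Q\notin\cG$, then \eqref{3.5} fails for some $j$. Since
$1/(q_j-1)=q_j'-1$, we obtain
$$
\lm(Q)P(Q)
\le\lm(Q)G_j(Q)\Big(\frac{\widehat\lm(Q)G_j(Q)}{\sg_j(Q)}\Big)^{q_j'-1}
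=\lm^{(j)}(Q)G_j(Q)^{q_j'}.
$$
So these cubes are accounted for by the last term of \eqref{3.3}.

On $\cG$ we have $0\le F_i(R^+)\le F_i(R)$, and therefore
$$
0\le\Delta P\le\sum_{j\in I}G_j\,\Delta F_j,
\qquad
F_j^{q_j-1}\Delta F_j\le\Delta(F_j^{q_j}).
$$
The first bound comes from changing the factors of $P$ one at a time. The
second is $x^{q-1}(x-y)\le x^q-y^q$ for $0\le y\le x$. Using these together
with \eqref{3.1}, \eqref{3.5}, and \eqref{3.2} for $f=f_j^{q_j}$, we get
\begin{align*}
\sum_{Q\in\cG}\lm(Q)P(Q)
&\le\sum_{j\in I}\sum_{R\in\cG}\widehat\lm(R)G_j(R)\,\Delta F_j(R)\\
&\le\sum_{j\in I}\sum_{R\in\cG}\sg_j(R)\,\Delta(F_j^{q_j})(R)
\le\sum_{j\in I}\int f_j^{q_j}\,d\sg_j.
\end{align*}
This proves \eqref{3.3}.

Replacing $\lm$ by $t\lm$ multiplies $\lm^{(j)}$ by $t^{q_j'}$, so both
sides of \eqref{3.4} are homogeneous of degree one in $\lm$. It is thus
enough to show that $N(\lm,\bq)\le2m$ when the maximum in \eqref{3.4} is at
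most $1$. In that case, if $\|f_i\|_{L^{q_i}(d\sg_i)}=1$ for all $i$, the
right side of \eqref{3.3} is at most $m+m$, by \eqref{2.4}.
\end{proof}

\medskip\noindent{\bf Proof of (a) of Theorem \ref{thm1.3}.}
We show by induction on $\#I$ that
\begin{equation}\label{3.6}
N(\lm,\bq)\le C\max_{k\in I}T_k(\lm,\bq)
\quad\text{whenever }0<q_i<\infty\text{ and }\sum_{i\in I}\frac1{q_i}\ge1.
\end{equation}
This suffices, by \eqref{2.2} and because $T_k(\lm_0,\bp)\le c_2$ by
\eqref{2.1}.

Suppose first that $q_k\le1$ for some $k$, as must happen when $\#I=1$. Fix
$f_i$, $i\ne k$, of norm one, and put
$a(Q):=\lm(Q)\prod_{i\ne k}[f_i]_Q$ and $T:=T_k(\lm,\bq)$. Then
$\widehat a(R)\le T\|1_R\|_{L^{q_k}(d\sg_k)}$ for $R\in\cQ$. Since
$q_k\le1$, the functional $\|\cdot\|_{L^{q_k}(d\sg_k)}$ is superadditive on
nonnegative functions (the reverse Minkowski inequality). So \eqref{3.1}
and \eqref{3.2}, with $\cG=\cQ$ and $F(Q)=[f_k]_Q$, give
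$$
\sum_Qa(Q)[f_k]_Q
\le T\sum_R\|\Delta F(R)1_R\|_{L^{q_k}(d\sg_k)}
\le T\|f_k\|_{L^{q_k}(d\sg_k)}.
$$
Hence $N(\lm,\bq)\le T$.

Suppose next that all $q_i>1$, so that $\#I\ge2$. Each $\bq^{(j)}$ again
satisfies the hypothesis of \eqref{3.6}, because
$\sum_{i\ne j}q_j'/q_i\ge q_j'(1-1/q_j)=1$. Lemma \ref{lem3.1}, the
induction hypothesis and Lemma \ref{lem2.2} now give, in turn,
\begin{align*}
N(\lm,\bq)
&\le C\max_jN(\lm^{(j)},\bq^{(j)})^{1/q_j'}\\
&\le C\max_j\max_{k\ne j}T_k(\lm^{(j)},\bq^{(j)})^{1/q_j'}
\le C\max_kT_k(\lm,\bq).
\end{align*}
This proves \eqref{3.6}.\qed

\medskip\noindent{\bf Proof of (a) of Theorem \ref{thm1.4}.}
Starting from $(\lm_0,\bp)$, apply \eqref{3.4} $n-1$ times, each time
removing an index at which the maximum is attained. Call these indices
$\phi(1),\ldots,\phi(n-1)$, and call the remaining one $\phi(n)$. By
\eqref{2.7}, the pair to which the $j$th step is applied is
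$(\lm^\phi_{j-1},\bp^\phi_{j-1})$. Its exponents exceed $1$, so the step is
legitimate. As $r^\phi_{j-1}\ge1$, it yields
$B^\phi_{j-1}\le2(n-j+1)B^\phi_j$. Hence, by \eqref{2.8},
$$
N(\lm_0,\bp)=B^\phi_0\le2^{n-1}n!\,B^\phi_{n-1}\le2^{n-1}n!\,W_\phi.
$$
With \eqref{2.2} we conclude that
$c_1\le2^{n-1}n!\,p_1'\cdots p_n'\,c_2$.\qed

\end{document}
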